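\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\oF}{\overline{F}}

\title{Homotopy Invariant Algebras are Homotopy Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
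Algebras over a cofibrant operad are known to be homotopy invariant. We prove
the converse. A dg-operad in characteristic zero is cofibrant if and only if
its algebras, over all commutative dg ground rings, are invariant under fibre
homotopy equivalences. They are invariant under homotopy equivalences if and
only if the operad maps quasi-isomorphically to a cofibrant one. The second
statement also holds for topological operads. It follows that $A_\infty$,
$C_\infty$ and $L_\infty$ are retracts of every homotopy invariant version of
the associative, commutative and Lie operad, respectively.

\smallskip\noindent
{\bf Classification:} 18M70, 18M75, 55U35, 55P48

\smallskip\noindent
{\bf Plan of the paper:}
\ref{intro}.~Introduction.
\ref{transfer}.~Transfer, rectification and examples.
\ref{rigid}.~Rigid algebras.
\ref{proofs}.~Proofs of the converses.
\ref{top}.~Topological operads.
\ref{app}.~Appendix (transfer and rectification).
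\end{abstract}

\section{Introduction}\label{intro}

A space homotopy equivalent to a monoid need not be a monoid. It is, however,
an $A_\infty$-space in the sense of Stasheff~\cite{St}. Boardman and
Vogt~\cite{BV} found such a replacement for very general algebraic structures
on spaces. For chain complexes, the corresponding story begins with
Kadeishvili's transfer of $A_\infty$-structures~\cite{Ka}. Markl~\cite{M}
treated general operads, and summed up the theory in the principle that
cofibrancy of an operad implies homotopy invariance of its algebras.

The principle gives a sufficient condition. It leaves open the question the
subject started from: \emph{which} structures are homotopy invariant? One could
imagine, for instance, an invariant notion of associativity that involves fewer
operations than an $A_\infty$-algebra, or whose operations satisfy additional
identities. In this paper we give necessary and sufficient conditions.

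Let $\bk$ be a field of characteristic zero and $\cP$ an operad in
$\mathbb{Z}$-graded chain complexes over $\bk$. By a \emph{ground ring} we mean
a unital commutative dg-algebra $R$ over $\bk$. It is \emph{ordinary} if it is
concentrated in degree $0$. All $R$-modules are differential graded. A
\emph{$\cP$-algebra over $R$} is an $R$-module $V$ with a morphism of operads
\[
\cP\to\End_V,\quad p\mapsto p_V,\qquad\text{where }
\End_V(n):=\Hom_R(V^{\ot_R n},V).
\]
Two chain maps of $R$-modules $v:V\to B$ and $a:A\to B$ are \emph{fibre homotopy
equivalent} if there are $R$-linear chain maps $f:V\to A$, $g:A\to V$ and
$R$-linear homotopies $h,l$ such that
\[
af=v,\quad vg=a,\quad gf-1=[\pa,h],\quad fg-1=[\pa,l],\quad vh=0,\quad al=0.
\]
For $B=0$ this is a chain homotopy equivalence. Following~\cite{M}, we express
homotopy invariance by `moves'.

\begin{itemize}
\item[\bf (F)] Let $a:A\to B$ be a homomorphism of $\cP$-algebras and $v:V\to B$
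a map of modules fibre homotopy equivalent to $a$. Then $V$ has a
$\cP$-structure for which $v$ is a homomorphism.
\item[\bf (H)] Let $A$ be a $\cP$-algebra and $f:V\to A$ a homotopy equivalence
of modules. Then $V$ has a $\cP$-structure such that $fp_V$ is homotopic to
$p_Af^{\ot n}$ for each cycle $p\in\cP(n)$.
\end{itemize}

Neither move mentions resolutions, higher homotopies or naturality. Move (H) is
what remains of Markl's move (M1$'$) when all coherence is dropped. Call $\cP$
\emph{connected} if $\cP(0)=0$ and $\cP(1)=\bk$.

\begin{theorem}\label{A}
An operad $\cP$ satisfies {\rm (F)} over all ground rings if and only if it is
cofibrant. A connected operad is cofibrant as soon as it satisfies {\rm (F)}
over all ordinary ground rings.
\end{theorem}

\begin{theorem}\label{B}
The following conditions on an operad $\cP$ are equivalent.
\begin{itemize}
\item[\rm (i)] $\cP$ satisfies {\rm (H)} over all ground rings.
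\item[\rm (ii)] There is a quasi-isomorphism $s:\cP\to\cQ$ with $\cQ$ cofibrant.
\item[\rm (iii)] There are quasi-isomorphisms $\alpha:\cQ\to\cP$ and
$s:\cP\to\cQ$, with $\cQ$ cofibrant, such that $s\alpha$ is homotopic to the
identity as a morphism of operads.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C}
A connected operad $\cP$ satisfies {\rm (H)} over all ground rings if and only
if its minimal model $\cM\to\cP$ has a left inverse.
\end{corollary}

Move (H) also makes sense for a topological operad $P$. There we ask that the
two maps $P(n)\times V^n\to A$ be homotopic for each $n$. The next theorem is a
converse to the invariance theorem of Boardman and Vogt.

\begin{theorem}\label{D}
Let $\alpha:Q\to P$ be a morphism of topological operads such that $Q$ is
cofibrant and each $\alpha(n)$ is a $\Sigma_n$-equivariant homotopy
equivalence. Then $P$ satisfies {\rm (H)} for all spaces if and only if there
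is a morphism of operads $s:P\to Q$ such that each $s(n)$ is a homotopy inverse
of $\alpha(n)$.
\end{theorem}

For a well-pointed $\Sigma$-cofibrant $P$ one may take for $Q$ the
$W$-construction; see \cite[Section~3]{BM}.

\medskip\noindent
{\bf What do the theorems say?}
Let $\cP$ be weakly equivalent to the associative operad and satisfy (H) over
all ground rings. Then the $A_\infty$-operad is a retract of $\cP$. This is
Corollary~\ref{C}, whose proof uses only the existence of a minimal model. So
$\cP$ contains all of Stasheff's operations, and they satisfy no identities in
$\cP$ beyond Stasheff's. The same holds for $C_\infty$, $L_\infty$ and
$G_\infty$. A connected operad with trivial differential satisfies (H) over all
ground rings only if it is free.

Theorem~\ref{B} also shows that coherence is automatic. By (iii), every
strongly homotopy structure $\rho:\cQ\to\End_V$ is homotopic to the one induced
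by the strict structure $\rho s:\cP\to\End_V$. Thus, if a transferred structure
always exists, then one is given by universal formulas and is compatible with
all higher homotopies.

Passing from existence to formulas is the main point of the proofs. For any
operad $\cQ$ we construct a $\cQ$-algebra $V$ with so few multilinear
operations that the whole of $\End_V$ retracts onto $\cQ$
(Theorem~\ref{retract}). An arbitrary $\cP$-structure on this one module then
yields a morphism $\cP\to\cQ$.

The ground rings are needed in Theorem~\ref{A}. Its first part is false if only
ordinary rings are allowed, and its second part is false if only $R=\bk$ is
allowed (Examples~\ref{side} and~\ref{field}). We do not characterize the
operads that satisfy the moves over $\bk$ alone. Likewise, the test space for
Theorem~\ref{D} is not a CW complex, and we make no claim about invariance
among CW complexes.

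\medskip\noindent
{\bf Comparison with earlier work.}
Sufficiency of cofibrancy is known in great generality: see \cite{BV,M},
\cite[Theorem~3.5]{BM} for monoidal model categories, and \cite{Fr,JY} for
{\small PROP}s. We know of no earlier converse. Markl and Rogers~\cite{MR}
answer a different inverse question: they fix the operad and determine which
structures arise by transfer. Drummond-Cole, Hirsh and Lejay~\cite{DHL} recover
a linear operad from the \emph{natural} operations on its algebras, while here
no naturality is given. The idea of controlling endomorphisms by algebraically
independent coefficients is due to Corner~\cite{Co}. Spaces with prescribed
continuous operations are studied in~\cite{Ta}. The transfer and rectification
statements of Section~\ref{transfer} adapt known arguments.

\medskip\noindent
{\bf Conventions.}
Operads are symmetric and may have arbitrary operations of arity $0$ and~$1$.
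The free operad on a collection $E$ is denoted $\Gamma(E)$. Let
$\Omega:=\bk[\tau,d\tau]$ be the polynomial forms on the interval. Two morphisms
$\cQ\to\cO$ are \emph{homotopic} if they are the values at $\tau=0,1$ of a
morphism $\cQ\to\cO\ot\Omega$. Spaces are compactly generated and weak
Hausdorff.

\section{Transfer, rectification and examples}\label{transfer}

An operad is \emph{cofibrant} if it is a retract of an operad $(\Gamma(E),\pa)$
with $E=\bigoplus_{i\ge0}E_i$ and $\pa E_i\subset\Gamma(E_{<i})$. We use two
standard facts (\cite{Hi}, \cite[Section~3]{M}). First, morphisms from a
cofibrant operad lift along surjective quasi-isomorphisms. Second, any morphism
$\cO\to\cP$ can be extended to a surjective quasi-isomorphism by successively
adjoining free generators to $\cO$. In particular, every operad has a
\emph{resolution}, by which we mean a surjective quasi-isomorphism
$\alpha:\cQ\to\cP$ with $\cQ$ cofibrant.

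The following two propositions are proved in the Appendix.

\begin{proposition}\label{sufficient}
A cofibrant operad satisfies {\rm (F)} and {\rm (H)} over every ground ring.
\end{proposition}

\begin{proposition}\label{rect}
Let $\alpha:\cQ\to\cP$ be a resolution, $V$ a $\cQ$-algebra and $B$ a
$\cP$-algebra over $R$. Let $v:V\to B$ be a $\cQ$-homomorphism. Then there are a
homomorphism of $\cP$-algebras $a:A\to B$ and a fibre homotopy equivalence
$f:V\to A$ such that $fq_V$ is homotopic to $(\alpha q)_Af^{\ot n}$ for each
cycle $q\in\cQ(n)$.
\end{proposition}

The next two examples show how a transferred structure can exist without being
given by an operadic formula.

\begin{example}[side conditions]\label{side}
Let $\cQ:=\bk[\theta]$ be the free operad on a unary operation of degree $1$
with $\pa\theta=1$, and let $\cP:=\cQ/(\theta^2)$. A $\cQ$-algebra is a module
with a contracting homotopy. In a $\cP$-algebra this homotopy satisfies the
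side condition of perturbation theory. Both operads are acyclic, so
$\cQ\to\cP$ is a resolution. It has no section, because $\bk[\theta]$ has no
nonzero nilpotent elements. Hence $\cP$ is not cofibrant.

Nevertheless $\cP$ satisfies (F) over every ordinary ring.
Proposition~\ref{sufficient} for $\cQ$ gives an operator $h$ on $V$ with
$[\pa,h]=1$ and $vh=\theta_Bv$. Following~\cite{LS}, put $\theta_V:=h\pa h$.
Since $\pa h\pa=\pa$ and $h^2$ commutes with $\pa$, we get $[\pa,\theta_V]=1$
and $\theta_V^2=0$. Also $v\theta_V=\theta_B\pa\theta_Bv=\theta_Bv$. This
formula uses $\pa$ as an operation, and over a general ground ring $\pa$ is not
$R$-linear.
\end{example}

\begin{example}\label{field}
Let $\cP:=\Gamma(\mu,\pa\mu)/(\kappa,\pa\kappa)$, where $\mu$ is binary of
degree $0$ and $\kappa$ is its associator. A $\cP$-algebra is a complex with an
associative product that need not be a chain map. This connected operad
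satisfies (F) over $\bk$. Indeed, $v$ and $a$ have the same image, which is a
subalgebra of $B$. Choose a section $\sigma$ of $V\to v(V)$ in graded vector
spaces and put $x\cdot y:=\sigma(v(x)\cdot v(y))$. However, $\cP$ is not free as
a graded operad, so it is not cofibrant (see the proof of Theorem~\ref{A}).
\end{example}

\section{Rigid algebras}\label{rigid}

Let $v:V\to B$ be a map from an $R$-module to a $\cP$-algebra. We say that
$F\in\End_V(n)$ \emph{covers} $p\in\cP(n)$ if $vF=p_Bv^{\ot n}$.

\begin{theorem}\label{retract}
For every operad $\cQ$ there are a ground ring $R$, a $\cQ$-algebra $V$ over $R$
and a morphism of operads
\[
r:\End_V\to\cQ\qquad\text{with } r(q_V)=q \text{ for all } q\in\cQ.
\]
Moreover, for each morphism $\alpha:\cQ\to\cP$ there are a $\cP$-algebra $B$
over $R$ and a $\cQ$-homomorphism $v:V\to B$ such that $\alpha r(F)=p$ whenever
$F$ covers $p$.
\end{theorem}

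\noindent
{\bf The construction.}
Let $X$ be the complex with a basis of cycles $x_1,x_2,\ldots$ of degree~$0$,
and let $T:=\cQ(X)$ be the free $\cQ$-algebra over $\bk$. The map
$q\mapsto q(x_1,\ldots,x_n)$ is injective on $\cQ(n)$, so $\cQ$ acts faithfully
on $T$. Fix a homogeneous basis of $T$.

Let $J$ be the set of triples $j=(i,a,m)$, where $i,m\ge1$ and $a$ is a basis
element. Let $S$ be the free graded commutative algebra on the
\emph{variables of index $j$}
\[
u_j,\quad w_j,\quad \pa u_j,\quad \pa w_j\qquad(j\in J),\qquad
|u_j|=0,\quad |w_j|=-|a|,
\]
with the differential indicated by the notation. We grade $S$, and hence
$S\ot T$, by a \emph{weight} in $\bigoplus_{j\in J}\mathbb{N}e_j$, giving weight
$e_j$ to the variables of index $j$. Put
\begin{equation}\label{xi}
\xi_j:=u_j\ot x_i+w_j\ot a\ \in\ S\ot T.
\end{equation}
Let $V_0\subset S\ot T$ be the $\bk$-linear span of the elements
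$q(\eta_1,\ldots,\eta_n)$, where $n\ge0$, $q\in\cQ(n)$ and each $\eta_i$ is some
$\xi_j$ or $\pa\xi_j$. It is a subcomplex, it is closed under the operations of
$\cQ$, and it is graded by weight. Finally, let $t$ be a new variable of degree
$0$ with $\pa t=0$, and define
\[
R:=\bk\oplus tS[t]\ \subset\ S[t],\qquad
V:=V_0\oplus\bigl(tS[t]\ot T\bigr)\ \subset\ S[t]\ot T.
\]
Since $tS[t]\ot T$ is an ideal of the $\cQ$-algebra $S[t]\ot T$, the complex $V$
is a $\cQ$-algebra over $R$.

Let $F\in\End_V(n)$ be homogeneous. We have $R[t^{-1}]=S[t^{\pm1}]$ and
$V[t^{-1}]=S[t^{\pm1}]\ot T$. Therefore $F$ extends uniquely to an
$S[t^{\pm1}]$-multilinear operation on $S[t^{\pm1}]\ot T$, which we also call
$F$.

\begin{lemma}\label{poles}
The operation $F$ maps $T^{\ot n}$ into $S[t]\ot T$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_n$ be basis elements. For $I\subset\{1,\ldots,n\}$, let $b_I$
be the $n$-tuple whose $i$-th entry is $a_i$ if $i\in I$ and $x_i$ otherwise.
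The $2^n$ elements $F(b_I)$ involve only finitely many variables. Choose $m$ so
that none of these variables has one of the indices $j_i:=(i,a_i,m)$. By
multilinearity,
\begin{equation}\label{expand}
F(\xi_{j_1},\ldots,\xi_{j_n})
=\sum_I\pm\prod_{i\in I}w_{j_i}\prod_{i\notin I}u_{j_i}\cdot F(b_I).
\end{equation}
The left side lies in $V$, so it contains no negative powers of $t$. By the
choice of $m$, each $\pm F(b_I)$ is the coefficient of a monomial in the
variables of indices $j_1,\ldots,j_n$. Hence $F(b_I)$ contains no negative
powers of $t$. Take $I=\{1,\ldots,n\}$.
\end{proof}

So $F$ is an $S[t]$-multilinear operation on $S[t]\ot T$. Setting $t$ and all
variables equal to zero gives an operation $\oF:T^{\ot n}\to T$. The assignment
$F\mapsto\oF$ is a morphism of dg-operads from $\End_V$ to the endomorphism
operad $\End_T$ of $T$ over $\bk$, and it sends $q_V$ to $q_T$.

We extend $\oF$ to $S\ot T$ by $S$-multilinearity. For an $n$-tuple $y$ and
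$I\subset\{1,\ldots,n\}$, let $\pa^Iy$ be the $n$-tuple obtained by applying
$\pa$ to the entries indexed by $I$.

\begin{lemma}\label{formula}
Let $a_1,\ldots,a_n$ be basis elements, $j_i:=(i,a_i,1)$ and
$\xi:=(\xi_{j_1},\ldots,\xi_{j_n})$. There are $q_I\in\cQ(n)$, for
$I\subset\{1,\ldots,n\}$, such that
\begin{equation}\label{main}
\oF(\xi)=\sum_Iq_I(\pa^I\xi).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $t^0$ in $F(\xi)$ lies in $V_0$. So does its component of
weight $e:=e_{j_1}+\cdots+e_{j_n}$. The expansion~\eqref{expand} holds for every
$m$, and the monomials in it already have weight $e$. Hence this component is
$\oF(\xi)$. Since the $j_i$ are distinct, the part of $V_0$ of weight $e$
consists of the sums $\sum_Iq_I(\pa^I\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{retract}]
We compare coefficients in~\eqref{main}, using~\eqref{xi} and
\[
\pa\xi_j=\pa u_j\ot x_i+\pa w_j\ot a\pm w_j\ot\pa a.
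\]
On the right side, the coefficient of
$\prod_{i\in I}\pa u_{j_i}\prod_{i\notin I}u_{j_i}$ is
$\pm q_I(x_1,\ldots,x_n)$. On the left side it vanishes unless $I=\emptyset$.
Hence $q_I=0$ for $I\ne\emptyset$, and
\[
q_\emptyset(x_1,\ldots,x_n)=\oF(x_1,\ldots,x_n).
\]
In particular, $q:=q_\emptyset$ does not depend on $a_1,\ldots,a_n$. The
coefficient of $w_{j_1}\cdots w_{j_n}$ now gives
$\oF(a_1,\ldots,a_n)=q(a_1,\ldots,a_n)$. Thus $\oF=q_T$.

So the morphism $\End_V\to\End_T$ takes values in the suboperad
$\cQ\subset\End_T$. This defines $r$.

Given $\alpha$, put $B:=S[t]\ot\cP(X)$ and let $v$ be induced by
$\alpha:\cQ(X)\to\cP(X)$. Suppose $F$ covers $p$. Invert $t$ in
$vF=p_Bv^{\ot n}$, restrict to $T^{\ot n}$, and set $t$ and all variables equal
to zero. This gives
\begin{equation}\label{cover}
\alpha\oF(y_1,\ldots,y_n)=p(\alpha y_1,\ldots,\alpha y_n),\qquad y_i\in T.
\end{equation}
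Taking $y_i=x_i$ we obtain $\alpha r(F)=p$.
\end{proof}

Over an ordinary ring the terms with $I\ne\emptyset$ in~\eqref{main} cannot be
excluded, as Example~\ref{side} shows. The following weaker statement survives.

\begin{proposition}\label{ordinary}
For each morphism $\alpha:\cQ\to\cP$ there are an ordinary ground ring $R$, a
$\cQ$-homomorphism $v:V\to B$ from a $\cQ$-algebra to a $\cP$-algebra over $R$,
a faithful $\cQ$-algebra $T$ over $\bk$, and a morphism of operads
$\End_V\to\End_T$, $F\mapsto\oF$, with the following property. If $\alpha$ is
injective on $\cQ(n)$ and $F$ covers $\alpha q$, where $q\in\cQ(n)$, then
$\oF=q_T$.
\end{proposition}

\begin{proof}
We change the construction in three places. Let $X$ have the basis
$x_{i,d},\pa x_{i,d}$, where $i\ge1$, $d\in\mathbb{Z}$ and $|x_{i,d}|=d$. Let
$S:=\bk[u_j,w_j]_{j\in J}$ be concentrated in degree $0$. Replace~\eqref{xi} by
\[
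\xi_j:=u_j\ot x_{i,|a|}+w_j\ot a.
\]
Lemmas~\ref{poles} and~\ref{formula} and equation~\eqref{cover} hold with the
same proofs, with $x_{i,|a_i|}$ in place of $x_i$.

Let $a:=(a_1,\ldots,a_n)$ and $x:=(x_{1,|a_1|},\ldots,x_{n,|a_n|})$. The
coefficients of $\prod u_{j_i}$ and $\prod w_{j_i}$ in~\eqref{main} give
\[
\oF(x)=\sum_Iq_I(\pa^Ix),\qquad \oF(a)=\sum_Iq_I(\pa^Ia).
\]
By the first equation and~\eqref{cover},
$(\alpha q)(x)=\sum_I(\alpha q_I)(\pa^Ix)$ in the free algebra $\cP(X)$. Hence
$\alpha q_\emptyset=\alpha q$, and $\alpha q_I=0$ for $I\neq\emptyset$. Since
$\alpha$ is injective on $\cQ(n)$, the second equation reads $\oF(a)=q(a)$.
\end{proof}

\section{Proofs of the converses}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
Cofibrant operads satisfy (F) by Proposition~\ref{sufficient}.

Suppose that $\cP$ satisfies (F) over all ground rings. Choose a resolution
$\alpha:\cQ\to\cP$, and let $v:V\to B$ and $r$ be as in Theorem~\ref{retract}.
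By Proposition~\ref{rect}, $v$ is fibre homotopy equivalent to a homomorphism of
$\cP$-algebras. Move (F) gives a morphism $\rho:\cP\to\End_V$ such that
$\rho(p)$ covers $p$ for all $p$. Then $\alpha r\rho=1$. So $\cP$ is a retract
of $\cQ$, and is cofibrant.

Now let $\cP$ be connected and satisfy (F) over all ordinary rings. For each
$m\ge2$, choose a $\Sigma_m$-invariant graded complement $E(m)$ to the
decomposable elements of $\cP(m)$. We claim that the surjection of graded
operads $\Gamma(E)\to\cP$ is injective.

If not, let $\kappa\ne0$ be an element of its kernel of least arity $n$. Then
$\kappa$ is decomposable, so it lies in the free operad $\cO$ on the $E(m)$ with
$m<n$. The map $\cO\to\cP$ is bijective in arities less than $n$. Therefore
$\cO$ has a unique differential making it a morphism of dg-operads. Extend it to
a surjective quasi-isomorphism $\alpha:\cQ\to\cP$ by adjoining generators. Only
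generators of arity at least $n$ are needed, so we may assume that $\alpha$ is
still bijective in arities less than $n$.

To see that $\cQ$ is cofibrant, observe the following.
\begin{itemize}
\item[$(*)$] A connected dg-operad that is free as a graded operad is
cofibrant.
\end{itemize}
Indeed, order the generators by arity. Within each arity, take first the kernel
of the linear part of $\pa$ and then an invariant complement. This gives the
required decomposition of the generators. So $\cO$ and $\cQ$ are cofibrant.

Apply Proposition~\ref{ordinary} to $\alpha$. As above, Proposition~\ref{rect}
and (F) give $\rho:\cP\to\End_V$ such that $\rho(p)$ covers $p$. The two
morphisms $\cQ\to\End_T$ given by
\[
q\mapsto\overline{\rho(\alpha q)}\qquad\text{and}\qquad q\mapsto q_T
\]
agree in arities less than $n$, hence on $\cO$. The first sends $\kappa$ to
zero, and the second is injective. This contradiction proves the claim, and
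$\cP$ is cofibrant by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i)$\Rightarrow$(ii). Choose a resolution $\alpha:\cQ\to\cP$, and let $V$ and
$r$ be as in Theorem~\ref{retract}. Let $f:V\to A$ be given by
Proposition~\ref{rect} with $B=0$, and let $\rho:\cP\to\End_V$ be given by (H).
For each cycle $q\in\cQ(n)$ we have homotopies
\[
f\rho(\alpha q)\simeq(\alpha q)_Af^{\ot n}\simeq fq_V.
\]
Since $f$ is a homotopy equivalence, $\rho(\alpha q)-q_V$ is a boundary in
$\End_V$. Put $s:=r\rho$. Applying $r$, we see that $s\alpha q-q$ is a boundary
in $\cQ$. So $H(s)$ is the inverse of $H(\alpha)$.

(ii)$\Rightarrow$(iii). Consider the operad of pairs
$(p,\omega)\in\cP\times(\cQ\ot\Omega)$ with $\omega(1)=s(p)$. The map
$(p,\omega)\mapsto\omega(0)$ is a surjective quasi-isomorphism onto $\cQ$, so it
has a section. The components of this section are a morphism
$\alpha:\cQ\to\cP$ and a homotopy between the identity and $s\alpha$. In
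particular $\alpha$ is a quasi-isomorphism.

(iii)$\Rightarrow$(i). Given $f:V\to A$, regard $A$ as a $\cQ$-algebra through
$\alpha$. Transfer this structure to $V$ by Proposition~\ref{sufficient}, and
restrict it along $s$. For a cycle $p\in\cP(n)$, the cycle $\alpha sp$ is
homologous to $p$. Hence
$fp_V\simeq(\alpha sp)_Af^{\ot n}\simeq p_Af^{\ot n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
A connected operad has a minimal model $\mu:\cM\to\cP$, and a quasi-isomorphism
between minimal operads is an isomorphism (\cite{M96},
\cite[Section~II.3.10]{MSS}). A left inverse of $\mu$ satisfies condition (ii)
of Theorem~\ref{B}. Conversely, let $s$ be as in (ii). The proof of
(ii)$\Rightarrow$(iii), applied to $s\mu:\cM\to\cQ$, gives a quasi-isomorphism
$\beta:\cQ\to\cM$. Then $\beta s\mu$ is an automorphism of $\cM$, and
$(\beta s\mu)^{-1}\beta s$ is a left inverse of $\mu$.
\end{proof}

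Restriction of scalars along a surjection of ground rings does not change
$\End_V$. It is therefore enough to test the moves over free graded commutative
dg-algebras and, in the second part of Theorem~\ref{A}, over polynomial rings.

\section{Topological operads}\label{top}

Cofibrancy refers here to the model structure of \cite[Theorem~3.2]{BM}. For a
cofibrant operad $Q$, the spaces $Q(n)$ are retracts of cell complexes and the
unit $*\to Q(1)$ is a cofibration \cite[Section~4 and Appendix]{BM}. In
particular, continuous real functions separate the points of $Q(n)$.

The variables of Section~\ref{rigid} are replaced by Golomb's space
$G$~\cite{Go}. This is the set of positive integers, with the progressions
$\{a,a+b,a+2b,\ldots\}$, $\gcd(a,b)=1$, as a basis of the topology. It is
Hausdorff and second countable, and it has no isolated points.

\begin{lemma}\label{golomb}
Every continuous real function on $G\setminus\{2\}$ is constant.
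\end{lemma}

\begin{proof}
By the Chinese remainder theorem, each neighbourhood of a multiple of $b$ meets
$\{a,a+b,\ldots\}$ in an infinite set. So any two nonempty open subsets of
$G\setminus\{2\}$ have intersecting closures in $G\setminus\{2\}$. A nonconstant
function would give two such subsets with disjoint closures.
\end{proof}

\noindent
{\bf The construction.}
Let $T:=Q(X)$ be the free $Q$-space on a countably infinite discrete set $X$.
For each $i\ge1$, take one copy of $G$ for each point of $T$, and let $Z_i$ be
the wedge of these copies at the point $1$. The copies of the point $2$ form a
closed discrete subspace $\Xi_i\subset Z_i$, with a continuous bijection
$\Xi_i\to T$. Put $U_i:=Z_i\setminus\Xi_i$. Let $Z$, $\Xi$ and $U$ be the
disjoint unions over all $i$. Define $Y$ as the push-out of $Q$-spaces
\[
T\longleftarrow Q(\Xi)\longrightarrow Q(Z).
\]

We use the standard filtration of such a push-out \cite[Section~12]{EM}. Put
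\[
Q_T(n):=\coprod_{m\ge0}Q(n+m)\times_{\Sigma_m}X^m.
\]
Then $Y$ is the colimit of closed inclusions $T=Y_0\subset Y_1\subset\cdots$.
The space $Y_n$ is obtained from $Y_{n-1}$ by attaching
$Q_T(n)\times_{\Sigma_n}Z^n$ along the closed subspace where some coordinate
lies in $\Xi$. Thus $Y_n\setminus Y_{n-1}\cong Q_T(n)\times_{\Sigma_n}U^n$. In
particular, $(q,z)\mapsto q(z_1,\ldots,z_n)$ identifies
\[
Q(n)\times U_1\times\cdots\times U_n
\]
with a subspace of $Y$.

\begin{lemma}\label{paths}
For $z\in U_1\times\cdots\times U_n$, the subspace $Q(n)\times\{z\}$ is a union
of path components of $Y$.
\end{lemma}

\begin{proof}
The infinite symmetric product $L:=SP(Z/\Xi)$ is a commutative monoid, hence a
$Q$-space. Let $\lambda:Y\to L$ be the homomorphism that sends $T$ to the base
point and is the canonical map on $Z$. Its fibre over $z_1+\cdots+z_n$ is
$Q_T(n)\times\{z\}$, in which $Q(n)\times\{z\}$ is open and closed. So it
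suffices to show that paths in $L$ are constant.

A finite set of copies of $G$ generates a closed countable submonoid of $L$, and
$L$ has the colimit topology with respect to these submonoids. As for cell
complexes, each compact subset lies in one of them. The image of a path is
therefore a countable connected compact Hausdorff space, that is, a point.
\end{proof}

\begin{proposition}\label{rigidtop}
Let $F:Y^n\to Y$ be homotopic to an operation of $Q$. Then there is a unique
$w\in Q(n)$ such that $F=w_Y$ on $U_1\times\cdots\times U_n$ and on $T^n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{paths}, $F(z)=(w(z),z)$ for a continuous map
$w:U_1\times\cdots\times U_n\to Q(n)$. Each $U_i$ is a union of copies of
$G\setminus\{2\}$ with a common point. By Lemma~\ref{golomb}, $w$ is constant in
each variable, hence constant. Since $U_i$ is dense in $Z_i$ and equalizers are
closed, the equality $F=w_Y$ extends, one variable at a time, to
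$Z_1\times\cdots\times Z_n$. The image of each $Z_i$ in $Y$ contains $T$.
Uniqueness holds because $Q$ acts faithfully on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that $P$ satisfies (H). We rectify $Y$ by May's bar
construction~\cite{May}. There are $Q$-homomorphisms
\[
Y\longleftarrow B(Q,Q,Y)\longrightarrow B(P,Q,Y)=:A,
\]
and $A$ is a $P$-space. The first map is a homotopy equivalence, by the extra
degeneracy. The second is a homotopy equivalence in each simplicial degree, by
the assumption on $\alpha$. All degeneracies are closed cofibrations, because
the unit of $Q$ is one and free algebra functors preserve NDR pairs. So the
second map is a homotopy equivalence as well \cite[Proposition~A.1]{Se}. We
obtain a homotopy equivalence $f:Y\to A$ that commutes with the action of each
$Q(n)$ up to homotopy.

Let $\rho$ be the $P$-structure on $Y$ given by (H). Since $f$ is a homotopy
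equivalence, the maps
\begin{equation}\label{htop}
(q,y)\mapsto\rho(\alpha q)(y)\qquad\text{and}\qquad(q,y)\mapsto q_Y(y)
\end{equation}
from $Q(n)\times Y^n$ to $Y$ are homotopic. As $\alpha(n)$ is surjective on path
components, each $\rho(p)$ is homotopic to an operation of $Q$. Let
$s(p)\in Q(n)$ be the element given by Proposition~\ref{rigidtop}.

The operation $\rho(p)$ restricts to $s(p)$ on $T$, and $Q$ acts faithfully on
$T$. Hence $s$ preserves compositions, symmetries and the unit. Fix
$z\in U_1\times\cdots\times U_n$. The formula $\rho(p)(z)=(s(p),z)$ shows that
$s$ is continuous. Evaluate a homotopy between the maps~\eqref{htop} at $y=z$.
By Lemma~\ref{paths} it stays in $Q(n)\times\{z\}$, so it is a homotopy between
$s(n)\alpha(n)$ and the identity. Thus $s(n)$ is a homotopy inverse of the
homotopy equivalence $\alpha(n)$.

Conversely, $Q$ satisfies (H), as we recall in the Appendix. Given $s$, it
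follows that $P$ satisfies (H) exactly as in (iii)$\Rightarrow$(i) of
Theorem~\ref{B}.
\end{proof}

\section{Appendix (transfer and rectification)}\label{app}

\begin{proof}[Proof of Proposition~\ref{sufficient}]
This is a fibrewise version of the proof of \cite[Theorem~3.5]{BM}. Let $\cP$ be
cofibrant, and let $f,g,h,l$ be a fibre homotopy equivalence between $v$ and a
homomorphism $a$. We construct a $\cP$-structure on $V$ for which $v$ is a
homomorphism and $fp_V\simeq p_Af^{\ot n}$ for all cycles $p$. This gives (F),
and the case $B=0$ gives (H).

Let $D$ be the complex with basis $e,\pa e$, where $|e|=1$. The $R$-module
$C:=\Hom_\bk(D,\Ker a)$ is contractible. Let $\epsilon:C\to A$ be evaluation at
$\pa e$. The homotopy $l$ defines a chain map $\tilde l:A\to C$ with
$\epsilon\tilde l=[\pa,l]$. Put $Z:=V\oplus C$, let $\pi:Z\to V$ be the
projection, and let $\pi':=(f,\epsilon):Z\to A$. Then $\pi'$ is homotopic to
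$f\pi$ and has the section $(g,-\tilde l)$. So $\Ker\pi'$ is a contractible
direct summand of $Z$. Put $z:=v\pi=a\pi'$.

Consider the following suboperads of $\cP\times\End_Z$:
\begin{align*}
\cO(n)&:=\{(p,F):\ zF=p_Bz^{\ot n}\},\\
\cO'(n)&:=\{(p,F):\ \pi'F=p_A\pi'^{\ot n}\}\subset\cO(n),\\
\cO''(n)&:=\{(p,F)\in\cO(n):\ \pi F=F_V\pi^{\ot n}
\text{ for some }F_V\in\End_V(n)\}.
\end{align*}
The projection $\cO'\to\cP$ is surjective, with acyclic kernel
$\Hom_R(Z^{\ot n},\Ker\pi')$ in arity $n$. So it has a section
$\sigma:\cP\to\cO'\subset\cO$.

Write $Z^{\ot n}=V^{\ot n}\oplus C_n$, where $C_n:=\Ker\pi^{\ot n}$ is
contractible. Restricting $\pi F$ to $C_n$ gives a decomposition of complexes
\[
\cO(n)=\cO''(n)\oplus\Hom_R(C_n,\Ker v).
\]
The second summand is acyclic and lies in the ideal $\cO^0:=\Ker(\cO\to\cP)$.
Let $\Omega_1\subset\Omega$ be the acyclic ideal of forms vanishing at $\tau=1$.
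Then
\[
\cN:=\cO''\oplus(\cO^0\ot\Omega_1)
\]
is a suboperad of $\cO\ot\Omega$, and evaluation at $\tau=0$ is a surjective
quasi-isomorphism $\cN\to\cO$. Lift $\sigma$ to $\cN$ and evaluate at $\tau=1$.
This gives a section $\sigma''$ of $\cO''\to\cP$.

Write $\sigma(p)=(p,F')$ and $\sigma''(p)=(p,F)$, and put $p_V:=F_V$. This is a
$\cP$-structure on $V$ for which $v$ is a homomorphism. If $p$ is a cycle, then
$F$ and $F'$ are homotopic, so
\[
fp_V\pi^{\ot n}=f\pi F\simeq\pi'F'=p_A\pi'^{\ot n}.
\]
Restriction to $V^{\ot n}$ gives $fp_V\simeq p_Af^{\ot n}$.
\end{proof}

The same argument, with $B$ a point, proves (H) for a cofibrant topological
operad and arbitrary spaces. Take for $Z$ the mapping path space of $f$. Then
$\pi$ and $\pi'$ are Hurewicz fibrations and homotopy equivalences. Hence
$\cO'\to\cP$ is a trivial fibration and $\cO''\to\cO$ is a weak equivalence.
Take for $\cN$ the mapping path operad of the latter.

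\begin{proof}[Proof of Proposition~\ref{rect}]
We use the two-sided bar construction, as in~\cite{KM}. Let $\cB$ be the
normalized total complex, formed with direct sums, of the simplicial
$(\cP,\cQ)$-bimodule
\[
[m]\longmapsto\cP\circ\cQ^{\circ m}\circ\cQ.
\]
The shuffle map makes $\cB$ a $(\cP,\cQ)$-bimodule. The augmentation
$\epsilon:\cB\to\cP$ is a surjective map of bimodules, and it is a
quasi-isomorphism by the extra degeneracy.

As a right $\cQ$-module, $\cB$ is filtered by simplicial degree. The quotients
are free modules $N_m\circ\cQ$ on dg-collections $N_m$. In characteristic zero
every graded collection is projective, and every acyclic dg-collection is
contractible. So $\Hom_\cQ(\cB,-)$ preserves surjections. Moreover, if $K$ is an
acyclic right module, then $\Hom_\cQ(\cB,K)$ is the limit of a tower of
surjections of acyclic complexes, and is acyclic. The functor
$\Hom_\cQ(\cQ,-)$ has the same two properties.

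Therefore there are chain maps of right modules $\phi:\cQ\to\cB$ and
$\psi:\cB\to\cQ$ with $\epsilon\phi=\alpha$ and $\alpha\psi=\epsilon$. The
cycles
\[
\psi\phi-1\in\Hom_\cQ(\cQ,\Ker\alpha),\qquad
\phi\psi-1\in\Hom_\cQ(\cB,\Ker\epsilon)
\]
are boundaries. Thus $\phi$ is a fibre homotopy equivalence of right modules
over $\cP$.

Apply the dg-functor $-\circ_\cQ V$ from right $\cQ$-modules to $R$-modules. It
sends $\cQ$ to $V$, and $\cB$ to a $\cP$-algebra $A$. Let $f:V\to A$ be induced
by $\phi$. Let $a$ be the composite $A\to\cP\circ_\cQ V\to B$ of the
$\cP$-homomorphisms induced by $\epsilon$ and $v$. Then $f$ is a fibre homotopy
equivalence between $v$ and $a$.

Finally, let $q\in\cQ(n)$ be a cycle. The cycles $\phi(q)$ and
$(\alpha q)(\phi(1),\ldots,\phi(1))$ of $\cB(n)$ have the same image under
$\epsilon$, so they are homologous. They induce the maps $fq_V$ and
$(\alpha q)_Af^{\ot n}$, which are therefore homotopic.
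\end{proof}

\end{document}
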